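# Tunneling dynamics of a superfluid Fermi gas in a deep optical potential, with all Bloch bands included

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the Josephson coupling between the layers of a superfluid Fermi gas in a deep one-dimensional optical lattice without projecting on the lowest band. For a single molecule we obtain the tunneling amplitude at every scattering length, in a form that becomes exact when the barrier action $S$ is large. The familiar amplitude $t_1^2/E_b$ turns out to require $E_b\ln S\ll\hbar\omega_L$, where $t_1$ is the atomic tunneling energy, $E_b$ the binding energy and $\omega_L$ the well frequency. At fixed $E_b<\hbar\omega_L/2$, a range that includes unitarity, the amplitude scales as $t_1^2S^{-E_b/\hbar\omega_L}/\ln S$. Above this threshold it scales as $t_1^2S^{-1/2}$. We determine the prefactors in both regimes. The threshold separates pairs whose atoms tunnel one after the other from pairs that tunnel as a whole, and its position is independent of the density. For a dilute superfluid we derive the coupling and the Josephson oscillation frequency throughout the BCS–BEC crossover.

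## I. Introduction

A standing laser wave cuts an ultracold gas into weakly coupled quasi-two-dimensional layers. A Bose–Einstein condensate in such a lattice oscillates in an additional harmonic trap, carried by Josephson currents between the layers [1]. For fermions, pairing has been followed from three to two dimensions in the same geometry [2], and Josephson currents through a single barrier have been measured across the BCS–BEC crossover [3].

Wouters, Tempere and Devreese [4] derived the coupling between fermionic layers from a one-band action. In the saddle point approximation they found an energy per unit area $-T\cos(\theta_{j+1}-\theta_j)$, with

$$T^{(1)}=\frac{t_1^2\,\rho}{2E_F+E_b},\qquad E_F=\frac{\pi\hbar^2\rho}{m},\tag{1}$$

where $\rho$ is the areal density. A molecule then tunnels with amplitude $t_1^2/E_b$. The BCS limit was developed further by Pitaevskii, Stringari and Orso [5].

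The two-body problem with all bands was solved numerically by Orso *et al.* [6], who also treated analytically a molecule whose binding energy far exceeds the lattice depth. Wouters and Orso [7] gave an analytical solution for binding energies small compared to the band gap, which loses its accuracy on approaching the resonance. Ohashi [8] found that a pair dissociates while tunneling at intermediate coupling, but not at strong coupling. The resonant superfluid in a lattice has been studied by solving the Bogoliubov–de Gennes equations numerically [9]. To our knowledge, no analytical result connects the two limits, either for one molecule or for the superfluid.

In this paper we supply that result for a deep lattice. We use the surface integral method that Herring, Gor'kov, Pitaevskii and Flicker developed for the exchange energy of distant atoms [10]. Our main results are the molecular amplitude (8), its asymptotic laws (13), and the Josephson couplings (17)–(19). They are obtained by matched asymptotic expansions. The stated errors are the sizes of the neglected terms, not rigorous bounds.

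## II. The effective action

We use units $\hbar=m=\omega_L=1$ and start from the three-dimensional action

$$\mathcal S=\int d\tau\,d^3r\Big[\sum_\sigma\psi^\dagger_\sigma\Big(\partial_\tau-\frac{\nabla^2}{2}+V(z)-e_0-\mu\Big)\psi_\sigma-U\psi^\dagger_\uparrow\psi^\dagger_\downarrow\psi_\downarrow\psi_\uparrow\Big].\tag{2}$$

The contact interaction is renormalized to the scattering length $a$, and $\mu$ is measured from the lowest level $e_0$ of a well. The lattice $V=V_0\sin^2\kappa z$ has period $d=\pi/\kappa$ and recoil energy $E_R=\kappa^2/2$. We write

$$V=\frac{p(z)^2}{2},\qquad p(z)=\frac{\sin\kappa z}{\kappa},\qquad S=\int_0^dp\,dz=\frac{2}{\kappa^2}=2\sqrt{V_0/E_R}.\tag{3}$$

The barrier action $S$ is our large parameter. A convenient coordinate under the barrier is the imaginary time along the tunneling path,

$$u=\ln\tan\frac{\kappa z}{2},\qquad du=\frac{dz}{p},\qquad p=\frac{p_0}{\cosh u},\qquad p_0=\sqrt{S/2}.\tag{4}$$

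Close to the well at the origin, $z\simeq\sqrt{2S}\,e^u$. Let $\phi(z)$ be the ground state of that well, continued into the barrier. The atomic tunneling energy, a quarter of the bandwidth, is $t_1=p_0\phi(d/2)^2\simeq\sqrt{2S/\pi}\,e^{-S}$.

For slowly varying densities and phases, the effective action has the form found in Ref. [4],

$$\mathcal S_{\rm eff}=\sum_j\int d\tau\,d^2x\Big\{\rho_j\Big[\frac i2\partial_\tau\theta_j+\frac{(\nabla\theta_j)^2}{8}+V_{\rm ext}(j)\Big]+e(\rho_j)-T_{j+1,j}\cos(\theta_{j+1}-\theta_j)\Big\},\tag{5}$$

with $e(\rho)$ the energy density of a layer. Our task is to calculate $T$.

Two atoms in one well have a bound state with binding energy $\nu=E_b/\hbar\omega_L$, determined by [11]

$$\frac1a=\int_0^\infty\frac{d\sigma}{\sqrt{4\pi\sigma^3}}\Big[1-e^{-\nu\sigma}\sqrt{\frac{2\sigma}{1-e^{-2\sigma}}}\Big].\tag{6}$$

At unitarity $\nu=0.244$. We assume $\nu\gg t_1$, which holds at fixed $a$ once $S$ is large. In the lattice the bound state broadens into a band $-2J\cos Qd$, which defines the molecular tunneling amplitude $J$.

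We write the pair amplitude of one well as $\phi(z_1)\phi(z_2)\chi$. For a molecule this is its normalized wave function, and for the superfluid it is $\langle\psi_\downarrow\psi_\uparrow\rangle$. Let $\chi_k$ be the Fourier transform of $\chi$ in the relative in-plane coordinate. In appendix A we show that, for a molecule and for the superfluid respectively,

$$J=t_1^2\,I[\chi],\qquad T=2t_1^2\,I[\chi],\qquad I[\chi]=\int_{-\infty}^\infty d\delta\int\frac{d^2k}{(2\pi)^2}\,\chi_k^2\,\Big|_{u_1=-u_2=\delta/2}.\tag{7}$$

The variable $\delta$ is the delay between the passages of the two atoms through the barrier.

## III. Josephson current at zero temperature

### A. Tunneling amplitude of a molecule

In appendix B we construct $\chi$ for all delays. Inserting it in (7) gives

$$J=\frac{t_1^2}{N}\int_0^\infty\!d\tau\int_0^\infty\!d\tau'\;\frac{e^{-\nu(\tau+\tau')}}{\tau+\tau'}\,M(\tau)M(\tau')\,e^{\zeta}K_0(\zeta),\qquad \zeta=\frac S4\Big[\frac1{\Theta(\tau)}+\frac1{\Theta(\tau')}\Big].\tag{8}$$

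At any fixed $\nu>0$ the relative error is of order $1/S$, up to logarithms. Here $K_0$ is the modified Bessel function, and

$$\Theta(\tau)=\frac\tau2+\frac{\sinh2\tau}{4},\qquad M(\tau)=\frac{g(\tau)\cosh\tau}{\sqrt{\Theta(\tau)}},\qquad N=\frac{\sqrt\pi\,\Gamma(\nu/2)}{2\,\Gamma\big((1+\nu)/2\big)}.\tag{9}$$

The function $g$ describes collisions under the barrier and does not depend on the lattice depth. It is the solution with $g(\infty)=1$ of the Volterra equation

$$\int_0^\infty\frac{d\sigma\,e^{-\nu\sigma}}{\sigma\sqrt{1-q}}\,\big[g(\tau)-R\,g(\tau+\sigma)\big]=0,\qquad R=\frac{1+qw}{\sqrt{1+\beta w+qw^2}},\tag{10}$$

where $q=e^{-2\sigma}$, $w=e^{-2\tau}$ and $\beta=4\sigma q/(1-q)$. For every $\nu$ it satisfies

$$(1+e^{-2\tau})^{-1/2}\le g(\tau)\le1.\tag{11}$$

Substituting these bounds in (8) brackets that expression between two explicit integrals, whose ratio never exceeds 2. For $\nu<1/2$ the ratio tends to 1 as $S\to\infty$. The lower bound also becomes exact as $\nu\to\infty$.

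The dependence on the lattice depth follows from appendix C. For $\nu<1/2$, and any $\epsilon_1$ between $\nu$ and $1/2$,

$$J=\frac{t_1^2}{2N}\int_\nu^{\epsilon_1}d\epsilon\;\Gamma(\epsilon/2)^2\,\frac{\Gamma(\epsilon)\Gamma(1-2\epsilon)}{\Gamma(1-\epsilon)}\,S^{-\epsilon}+O(t_1^2S^{-\epsilon_1}).\tag{12}$$

As $S\to\infty$ we find three laws:

$$J\simeq t_1^2\times\begin{cases}\dfrac{2\,\Gamma(\nu)^2\,\Gamma(1-2\nu)}{\Gamma(1-\nu)}\,\dfrac{(2S)^{-\nu}}{\ln S},&\nu<1/2,\\[3mm]\sqrt{\dfrac{\pi}{2S}}\;\ln\ln S,&\nu=1/2,\\[3mm]\sqrt{\dfrac\pi S}\;B(\nu),&\nu>1/2,\end{cases}\tag{13}$$

with

$$B(\nu)=\frac{\sqrt2}{N}\int_0^\infty\!\!\int_0^\infty d\tau\,d\tau'\,\frac{e^{-\nu(\tau+\tau')}}{\tau+\tau'}\,\frac{g(\tau)g(\tau')\cosh\tau\cosh\tau'}{\sqrt{\Theta(\tau)+\Theta(\tau')}}.\tag{14}$$

These limits are approached slowly, so at laboratory depths the uniform expression (8) should be used.

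The two powers have a simple origin. An atom needs an imaginary time of about $\ln S$ to cross the barrier. If the atoms cross separately, the bond is broken during that time, which costs a factor $e^{-\nu\ln S}$. If they cross together, their delay must be smaller than $S^{-1/2}$, which costs a factor $S^{-1/2}$. The cheaper process dominates. By (6), the threshold $\nu=1/2$ lies at $\ell_L/a\approx0.35$, with $\ell_L$ the oscillator length. The unitary gas is therefore on the sequential side, with $J\propto t_1^2S^{-0.244}/\ln S$.

Both known limits are contained in (8). For $\nu\to0$ at fixed $S$,

$$J=\frac{t_1^2}{\nu}\Big[1-\nu\,(2\ln S+2\gamma+\ln2)+O(\nu^2\ln\nu)\Big],\tag{15}$$

with $\gamma$ Euler's constant. The first term is the result of Ref. [4]. The correction is of the type known as density-induced tunneling [12], and its coefficient is already 5.5 for $V_0=10E_R$. At fixed binding energy, the ratio of $J$ to $t_1^2/E_b$ tends to zero as the lattice is made deeper.

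For strong binding, $B=1+a^2/6+O(a^4)$. The value $B=1$ gives $J=2\sqrt{S/\pi}\,e^{-2S}$, the tunneling energy of a point mass $2m$ in the potential $2V$. The term $a^2/6$ can be checked independently. According to Eq. (8) of Ref. [6], a small molecule feels a lattice depth reduced by the factor $(2/\kappa a)\arctan(\kappa a/2)\simeq1-a^2/6S$. This lowers the exponent $2S$ by precisely $a^2/6$.

More generally, we show in appendix C that $B\ge\exp\langle y^2\rangle>1$, where $\langle y^2\rangle$ is the mean square axial size of the bound state. An enhancement of tunneling by internal structure was found for other composite systems in Ref. [13].

### B. Coupling at finite density

Outside the cloud, the amplitude $\langle\psi_\downarrow\psi_\uparrow\rangle$ obeys the two-body Schrödinger equation at energy $2\mu$. The remaining term in its equation of motion needs a third atom at the position of one of the two, and is smaller by a factor $\phi^2$. This argument does not rely on the saddle point approximation. We only assume that a layer is a superfluid with a pairing gap.

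Consider first the range $1\ll z_i\ll\sqrt S$, where the potential is harmonic. Let $Z=(z_1+z_2)/2$, $y=z_1-z_2$ and $\xi_k=k^2/2-\mu$. For $|y|\ll Z$ we expand in eigenstates of the relative motion. A state of energy $E'$ comes with a factor $Z^{2\mu-E'}$, so the bound state $\chi^0$ dominates. For $|y|\gg1$ the equation reduces to $(z_1\partial_1+z_2\partial_2+2\xi_k)\chi_k=0$. Hence

$$\chi\simeq A\,Z^{2\mu+\nu}\chi^0\quad(|y|\ll Z),\qquad \chi_k\simeq(z_1z_2)^{-\xi_k}\,\mathcal F_k\big(\ln(z_1/z_2)\big)\quad(|y|\gg1).\tag{16}$$

The constant $A$ and the function $\mathcal F_k$ are properties of one harmonically confined layer and do not depend on $S$.

Matching the two forms with (B3) gives $\mathcal F_k(\delta)\propto A|\delta|^{-\nu-k^2}$ for $\delta\to0$. The integral of $\mathcal F_k^2$ thus converges for $\nu+k^2<1/2$, whatever the density.

The continuation through the barrier is the same as in appendix B. In the second form, $z_i$ is replaced by $\sqrt{2S}\,e^{u_i}$. The first form becomes the two-body solution multiplied by $A(\sqrt{2S}\,e^u)^{2\mu+\nu}$. Equation (7) then yields, to leading order as $S\to\infty$,

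$$T\simeq\begin{cases}\dfrac{t_1^2\,(2S)^{2\mu}}{2\pi\ln S}\displaystyle\int d\delta\,\mathcal F_0(\delta)^2,&\nu<1/2,\\[3mm]2A^2\,(2S)^{2\mu+\nu}\,J,&\nu>1/2.\end{cases}\tag{17}$$

The factor $1/\ln S$ comes from the $k$ integral of $(2S)^{-2\xi_k}$. Apart from it, $T\propto t_1^2S^{2\mu+\max(0,\,\nu-1/2)}$. The power is fixed by the chemical potential and the two-body binding energy alone.

The layer amplitudes can be calculated explicitly in two overlapping regimes.

For $E_F\ll E_b$, the pair amplitude is $\sqrt{n_0}$ times the molecular wave function, with $n_0$ the condensate density. If also $E_F\ln S\ll1$, then $T=2n_0J$. A similar factorization was used for a single barrier in Ref. [14], with the transmission amplitude of a structureless pair in the place of $J$. At the saddle point, $2n_0=\rho$.

For $E_F,E_b\ll1$, the saddle point is the two-dimensional one [15], with $\mu=E_F-E_b/2$, $\Delta^2=2E_FE_b$ and $E_k=(\xi_k^2+\Delta^2)^{1/2}$. The particle and hole components of the lowest Bogoliubov mode have tails $\phi(z)z^{-\xi_k\pm E_k}$. It follows that $\mathcal F_k=(\Delta/2E_k)e^{-E_k|\delta|}$, up to corrections that vanish with $E_F$ and $E_b$. Equation (7) becomes

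$$T=\frac{t_1^2}{4\pi}\int_{-\mu}^\infty d\xi\;\frac{\Delta^2\,S^{-2\xi}}{(\xi^2+\Delta^2)^{3/2}}.\tag{18}$$

Without the factor $S^{-2\xi}$, this is exactly (1). The mean of $\xi$ with the weight $(\xi^2+\Delta^2)^{-3/2}$ equals $E_b$. The first correction is therefore $T=T^{(1)}(1-2E_b\ln S)$ on both sides of the crossover, in agreement with (15).

The ratio $T/T^{(1)}$ is the average of $S^{-2\xi}$ with this weight. Changing the density from zero to $\rho$ displaces the normalized weight by a distance of order $E_F$. The ratio thus differs from its two-body value $JE_b/t_1^2$ only at order $E_F\ln S$. Together the two regimes give

$$T=\frac{\rho\,J}{1+2E_F/E_b},\qquad E_F\ln S\ll1.\tag{19}$$

At the saddle point level this holds for all binding energies, and it replaces (1).

### C. Oscillations of the superfluid in the lattice

We take $V_{\rm ext}=\Omega j^2$, with $\Omega=\omega_a^2d^2/2$, and homogeneous layers. Extremizing (5) and passing to real time gives

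$$\tfrac12\partial_t\rho_j=T_{j,j-1}\sin(\theta_j-\theta_{j-1})-T_{j+1,j}\sin(\theta_{j+1}-\theta_j),\qquad-\tfrac12\partial_t\theta_j=\mu(\rho_j)+\Omega j^2,\tag{20}$$

where exponentially small terms $\partial T/\partial\rho$ have been dropped.

For a cloud that extends over many layers, the ansatz $\theta_j\propto j$ leads to $\omega^2=8\Omega\sum_jT_{j+1,j}/\sum_j\rho_j$ [4,5]. This is the Rayleigh quotient of the linearized equations, and hence an upper bound on the dipole frequency. It is attained when $T\propto\rho$, that is, in the molecular regime. With (19) and $d^2=\pi^2S/2$ we obtain

$$\frac{\omega^2}{\omega_a^2}=2\pi^2S\,J\,\Big\langle\frac1{1+2E_F/E_b}\Big\rangle,\tag{21}$$

where the average is weighted with the density. The one-band frequency must therefore be multiplied by $\sqrt{JE_b}/t_1$, for any density profile.

For a dilute gas at unitarity, $\omega/\omega_a\propto S^{0.878}e^{-S}/\sqrt{\ln S}$. Above the threshold, $\omega^2/\omega_a^2=4(\pi S)^{3/2}e^{-2S}B(\nu)$. On the molecular side the frequency thus levels off, and (14) describes how it does so.

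## IV. Conclusions

We have obtained the deep-lattice tunneling amplitude of a fermion pair at every scattering length. It connects the one-band and point-molecule limits, and between them it contains a range with a continuously varying power of the lattice depth. This range ends at $E_b=\hbar\omega_L/2$, where the atoms start to tunnel together. The same threshold and the same mechanism determine the Josephson coupling of the superfluid.

The powers in (17) hold beyond the saddle point approximation, but their coefficients require the tail of the pair amplitude of one layer. We have evaluated these coefficients only for $E_F\ll\hbar\omega_L$. A measurement of the dipole frequency as a function of lattice depth and scattering length would test (8) through (21).

## Appendix A: Derivation of the tunneling term

**One molecule.** Let $\Psi_\pm$ be the Bloch states with $Q=0$ and $Q=\pi/d$, normalized in one cell. They are even and odd under reflection in the plane $Z=d/2$. Both obey the same contact condition, so Green's theorem in the cell $|Z|<d/2$ gives the exact relation

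$$(E_--E_+)\int_{\rm cell}\Psi_+\Psi_-=-\frac12\int_{Z=d/2}d^3r\;\Psi_+\partial_Z\Psi_-,\tag{A1}$$

where $\mathbf r$ is the relative coordinate. Near the plane, $\Psi_\pm=\Psi_L\pm\Psi_R$, with $\Psi_L=\phi(z_1)\phi(z_2)\chi$ and $\Psi_R$ its mirror image. Since $E_--E_+=4J$,

$$J=\frac14\int_{Z=d/2}d^3r\,\big(\Psi_L\partial_Z\Psi_R-\Psi_R\partial_Z\Psi_L\big).\tag{A2}$$

On the plane we have $z_2=d-z_1$, $u_1=-u_2=\delta/2$ and $dy=p\,d\delta$, with $p=p(z_1)$. To relative order $1/S$ we also have $\partial_Z\Psi_L=-2p\Psi_L$ and, from the constancy of the Wronskian, $\phi(z_1)\phi(d-z_1)=t_1/p$. Substitution gives the first formula of (7).

The plane also passes through configurations with one atom in each well, where these semiclassical relations fail. We now show that (7) nevertheless counts them correctly.

For $\delta>0$, expand (B4) in powers of $e^{u_2-u_1}$. The term $e^{-(\epsilon+n)u_1}e^{nu_2}$ is the barrier form of a product $\alpha(z_1)\eta(z_2)$ of one-particle solutions. Their energies are $-\epsilon-n$ and $n$, and they decay for $z_1\to\infty$ and $z_2\to-\infty$ respectively. Let $\tilde\alpha(z_1)\tilde\eta(z_2)$ be the term $n'$ of the mirror image, and define

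$$\lambda=\epsilon+n+n',\qquad W_1=\tfrac12(\alpha\tilde\alpha'-\tilde\alpha\alpha'),\qquad W_2=\tfrac12(\eta\tilde\eta'-\tilde\eta\eta').$$

The Schrödinger equation gives $W_1'=-\lambda\alpha\tilde\alpha$ and $W_2'=\lambda\eta\tilde\eta$. The flux element in (A2) is therefore an exact differential:

$$W_1\,\eta\tilde\eta\,dz_2-\alpha\tilde\alpha\,W_2\,dz_1=d(W_1W_2)/\lambda .$$

The whole flux beyond a point $\delta_0$ of order one equals $W_1W_2/\lambda$ at that point, which is $t_1^2e^{-\lambda\delta_0}/\lambda$. This is also the value of $t_1^2\int_{\delta_0}^\infty e^{-\lambda\delta}d\delta$. The barrier form of $\chi$ may thus be integrated over all $\delta$.

**The superfluid.** Here we use Bardeen's transfer Hamiltonian [16]. All relevant waves decay at the rate $p_0$ at $z=d/2$, so it reduces to $-p_0\int d^2x\sum_\sigma(\psi^\dagger_{R\sigma}\psi_{L\sigma}+{\rm h.c.})$. The fields are those of two separate interacting layers, evaluated on that plane. In second order,

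$$T=2p_0^2\int d\tau\int\frac{d^2k}{(2\pi)^2}\,F_k(\tau)^2,\tag{A3}$$

where $F_k(\tau)$ is the anomalous Green's function of one layer with both arguments on the plane.

Under the barrier the field obeys $(\partial_\tau+\partial_u+\xi_k)(\psi/\phi)=0$. A time difference is then equivalent to a difference in $u$, so $F_k(\tau)=\phi(d/2)^2\chi_k$ at $u_1=-u_2=\tau/2$. With $t_1=p_0\phi(d/2)^2$, we obtain the second formula of (7).

We have neglected the second derivative of $\psi/\phi$ and the penetration of each pair field beyond the plane. Both are important only for $|\tau|\lesssim p_0^{-2}$, whereas $\chi$ varies on delays of at least $p_0^{-1}$. The relative error is of order $S^{-1/2}$, up to logarithms. In the dilute limit the result agrees with (A2), which involves neither approximation.

## Appendix B: Semiclassical expansion of the pair amplitude

With $-\phi'/\phi=p\,[1+O(1/S)]$, the two-body equation becomes

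$$\Big[p(z_1)\partial_1+p(z_2)\partial_2-\tfrac14\partial_Z^2-\nabla_{\mathbf r}^2+\nu\Big]\chi=f\,\delta^3(\mathbf r),\qquad\chi\to\frac f{4\pi}\Big(\frac1r-\frac1a\Big)\quad(r\to0).\tag{B1}$$

We solve it in three overlapping regions, writing $\epsilon=\nu+k^2$.

**Both atoms in the well.** Here $p=z$, and the solution does not depend on $Z$. The Ornstein–Uhlenbeck propagator gives

$$\chi^0_k(y)=f_0\int_0^\infty\frac{d\sigma\;e^{-\epsilon\sigma}}{\sqrt{2\pi(1-q)}}\exp\Big[-\frac{q\,y^2}{2(1-q)}\Big],\qquad q=e^{-2\sigma}.\tag{B2}$$

The contact condition reproduces (6).

Normalization requires $\int d^3r\,e^{-y^2/2}(\chi^0)^2=\sqrt{2\pi}$. The operator in (B1) is symmetric with this weight, so the integral is $f_0^2$ times minus the $\nu$ derivative of its Green's function at the origin. That equals $f_0^2N/(4\pi\sqrt{2\pi})$, where $N=\int_0^\infty e^{-\nu\sigma}(1-q)^{-1/2}d\sigma$ has the value given in (9). Hence $f_0^2=8\pi^2/N$, and for $|y|\gg1$

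$$\chi_k^0\simeq\sqrt{\pi/N}\;\Gamma(\epsilon/2)\,(y^2/2)^{-\epsilon/2}.\tag{B3}$$

**Atoms apart under the barrier.** For $|y|\gg1$ the second derivatives in $z_1$ and $z_2$ are of relative order $y^{-2}$. This leaves $(\partial_{u_1}+\partial_{u_2}+\epsilon)\chi_k=0$. The solution that matches (B3) is

$$\chi_k=\sqrt{\pi/N}\;\Gamma(\epsilon/2)\,\big[S\,(e^{u_1}-e^{u_2})^2\big]^{-\epsilon/2}.\tag{B4}$$

**Atoms together under the barrier.** For $|y|\ll\sqrt S$ we expand $p$ about $Z$, using $p'(Z)=-\tanh u$. The term $\partial_Z^2\chi$ is of order $1/S$. Up to terms of order $1/S$ and $y^2/S$,

$$\big[\partial_u-y\tanh u\,\partial_y-\nabla_{\mathbf r}^2+\nu\big]\chi=f_0\,g\,\delta^3(\mathbf r),\tag{B5}$$

with $g\to1$ as $u\to-\infty$.

The substitution $x=y\cosh u$ removes the drift and leaves diffusion in $x$ with coefficient $\cosh^2u$. With $\tau=-u$ and $D=\Theta(\tau+\sigma)-\Theta(\tau)$, the solution is

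$$\chi_k=f_0\int_0^\infty d\sigma\;g(\tau+\sigma)\cosh(\tau+\sigma)\,e^{-\epsilon\sigma}\,\frac{e^{-x^2/4D}}{\sqrt{4\pi D}}.\tag{B6}$$

Direct substitution shows that $D=(1-q)\cosh^2(\tau+\sigma)/2R^2$, with $R$ as in (10).

To impose the contact condition, we return to real space and subtract $f_0g(\tau)/4\pi r$, using $1/4\pi r=\int_0^\infty d\sigma\,(4\pi\sigma)^{-3/2}e^{-r^2/4\sigma}$. Letting $r\to0$ gives

$$\frac{g(\tau)}a=\int_0^\infty\frac{d\sigma}{\sqrt{4\pi\sigma^3}}\Big[g(\tau)-e^{-\nu\sigma}\sqrt{\frac{2\sigma}{1-q}}\;R\,g(\tau+\sigma)\Big].\tag{B7}$$

Eliminating $a$ with (6) yields (10). This is a linear Volterra equation of Abel type, and it can be solved by iteration from $g=1$.

**The uniform solution.** On the plane $Z=d/2$, where $\tau=0$, expression (B6) becomes

$$X_\epsilon(x)=\sqrt{2\pi/N}\int_0^\infty d\tau\,M(\tau)\,e^{-\epsilon\tau-x^2/4\Theta(\tau)}.\tag{B8}$$

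For large $\tau$, $M\to\sqrt2$ and $\Theta\simeq e^{2\tau}/8$. For large $|x|$, therefore,

$$X_\epsilon(x)=\sqrt{\pi/N}\;\Gamma(\epsilon/2)\,(2x^2)^{-\epsilon/2}\big[1+O(x^{-2}\ln|x|)\big].\tag{B9}$$

Now set $x=\sqrt{2S}\sinh(\delta/2)$. For $|\delta|\ll1$ this equals $y$, and for $|x|\gg1$ it turns (B9) into (B4). The single function $X_\epsilon(x)$ thus reproduces both barrier solutions. The first term it misses is the product of the two small parameters $y^2/S$ and $y^{-2}$, which is $1/S$ up to logarithms.

Equation (7) becomes

$$J=2t_1^2\int_{-\infty}^\infty\frac{P(x)\,dx}{\sqrt{x^2+2S}},\qquad P(x)=\int_\nu^\infty\frac{d\epsilon}{4\pi}\,X_\epsilon(x)^2.\tag{B10}$$

The $\epsilon$ integral is elementary. The $x$ integral follows from $\int dx\,e^{-cx^2}/\sqrt{x^2+2S}=e^{cS}K_0(cS)$. The result is (8).

**Bounds on $g$.** The inequalities $1-q<2\sigma<\sinh2\sigma$ imply $2q<\beta<1+q$. Hence

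$$\sqrt{\frac{1+qw}{1+w}}<R<1.\tag{B11}$$

Denote the left side of (10) by $\mathcal Lg$. Suppose that $\mathcal Lh\ge0$ and $h(\infty)=0$. At a negative minimum of $h$ the bracket in (10) would be at most $(1-R)h<0$, which is impossible. Thus $h\ge0$.

By (B11), $\mathcal L1>0$ and $\mathcal Lg_-<0$, where $g_-=(1+w)^{-1/2}$. Choosing $h=1-g$ and $h=g-g_-$ proves (11). The same argument shows that $g$ is unique.

## Appendix C: Limits of the tunneling amplitude

For $\nu<1/2$ we split the $\epsilon$ integral in (B10) at $\epsilon_1$. The upper part contributes $O(|x|^{-2\epsilon_1})$ to $P$, and hence $O(t_1^2S^{-\epsilon_1})$ to $J$. In the lower part, $X_\epsilon^2$ differs from the square of its asymptote (B9) by an integrable function of $x$. Replacing it by that square costs only $O(t_1^2S^{-1/2})$. The remaining integral is

$$\int_{-\infty}^\infty d\delta\,\big|2\sinh(\delta/2)\big|^{-2\epsilon}=\frac{2\,\Gamma(\epsilon)\Gamma(1-2\epsilon)}{\Gamma(1-\epsilon)},$$

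which gives (12).

For large $S$ the endpoint $\epsilon=\nu$ dominates. The duplication formula gives $\Gamma(\nu/2)^2/N=2^{2-\nu}\Gamma(\nu)$, and the first line of (13) follows.

For small $\epsilon$ the integrand of (12) is $4\epsilon^{-3}[1-\epsilon(\ln S+\gamma)+O(\epsilon^2)]$, while $1/N=\nu\,[1-\nu\ln2+O(\nu^2)]$. The discarded terms are $O(t_1^2\nu\ln\nu)$ at fixed $S$. This gives (15).

For any $\nu$, the tail of $P$ is

$$P(x)\simeq\frac{2^{-\nu}\,\Gamma(\nu)\,(2x^2)^{-\nu}}{\ln x^2}.$$

At $\nu=1/2$ this is $\sqrt\pi/(4|x|\ln|x|)$. Integrating it up to $|x|\sim\sqrt S$ gives the second line of (13). For $\nu>1/2$, $P$ is integrable, so $B=\sqrt{2/\pi}\int P\,dx$, which is (14).

Finally, put $\chi=g_-\,e^{-y^2\tanh u/4}\,\Phi$ in (B5). Then

$$-\partial_u\Phi=\Big[H_{\rm rel}+\nu-\frac{y^2}{2\cosh^2u}\Big]\Phi,$$

where $H_{\rm rel}=-\nabla_{\mathbf r}^2+y^2/4-1/2$ includes the contact interaction. At $u=-\infty$, $\Phi$ is the ground state of $H_{\rm rel}$, with $\|\Phi\|^2=\sqrt{2\pi}$. At $u=0$, $\Phi=\sqrt2\,\chi$. Consequently

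$$B=\frac{\|\Phi(0)\|^2}{\|\Phi(-\infty)\|^2}=\Big\langle\exp\int_{-\infty}^\infty\frac{y(u)^2\,du}{2\cosh^2u}\Big\rangle,$$

where the average is over the imaginary-time paths of the bound state.

The Jensen–Feynman inequality gives $B\ge\exp\langle y^2\rangle$. For small $a>0$ we have $\langle y^2\rangle\simeq a^2/6$, and the second cumulant is $O(a^6)$. Therefore $B=1+a^2/6+O(a^4)$.

## References

[1] F. S. Cataliotti *et al.*, Science **293**, 843 (2001).

[2] A. T. Sommer *et al.*, Phys. Rev. Lett. **108**, 045302 (2012).

[3] G. Valtolina *et al.*, Science **350**, 1505 (2015); W. J. Kwon *et al.*, Science **369**, 84 (2020); N. Luick *et al.*, Science **369**, 89 (2020).

[4] M. Wouters, J. Tempere and J. T. Devreese, Phys. Rev. A **70**, 013616 (2004); arXiv:cond-mat/0312154.

[5] L. P. Pitaevskii, S. Stringari and G. Orso, Phys. Rev. A **71**, 053602 (2005).

[6] G. Orso, L. P. Pitaevskii, S. Stringari and M. Wouters, Phys. Rev. Lett. **95**, 060402 (2005); arXiv:cond-mat/0503096.

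[7] M. Wouters and G. Orso, Phys. Rev. A **73**, 012707 (2006).

[8] Y. Ohashi, arXiv:0808.2882.

[9] G. Watanabe, G. Orso, F. Dalfovo, L. P. Pitaevskii and S. Stringari, arXiv:0806.4713; G. Orso and S. Stringari, arXiv:2311.16709.

[10] C. Herring, Rev. Mod. Phys. **34**, 631 (1962); L. P. Gor'kov and L. P. Pitaevskii, Sov. Phys. Dokl. **8**, 788 (1964); C. Herring and M. Flicker, Phys. Rev. **134**, A362 (1964).

[11] D. S. Petrov and G. V. Shlyapnikov, Phys. Rev. A **64**, 012706 (2001); I. Bloch, J. Dalibard and W. Zwerger, Rev. Mod. Phys. **80**, 885 (2008).

[12] O. Dutta *et al.*, Rep. Prog. Phys. **78**, 066001 (2015).

[13] V. V. Flambaum and V. G. Zelevinsky, arXiv:nucl-th/0412012.

[14] M. Zaccanti and W. Zwerger, Phys. Rev. A **100**, 063601 (2019).

[15] M. Randeria, J.-M. Duan and L.-Y. Shieh, Phys. Rev. B **41**, 327 (1990).

[16] J. Bardeen, Phys. Rev. Lett. **6**, 57 (1961); V. Ambegaokar and A. Baratoff, Phys. Rev. Lett. **10**, 486 (1963).
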